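# A characterization of type 1 and type 2 sets for series of translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete set $\Lambda\subset\mathbb R$ is of type 1 if, for every measurable $f\ge0$, the series $\sum_{\lambda\in\Lambda}f(x+\lambda)$ converges almost everywhere or diverges almost everywhere. We give a necessary and sufficient condition for this, valid for every $\Lambda$, in terms of point counts in finite unions of translates of $\Lambda$. We also determine all possible divergence sets, and we prove that no Borel condition can characterize type 1. As applications, we classify sets made of blocks of lattices, show that strictly decreasing gaps force type 2 unless $\lambda_n\asymp\log n$, and determine which rationally independent sets lie in a type 1 set.

## 1. Introduction

Throughout, $\Lambda=\{\lambda_1<\lambda_2<\cdots\}\subset\mathbb R$ with $\lambda_n\to\infty$. We write $|E|$ for Lebesgue measure and $\#E$ for cardinality. Intervals denoted by $I$ or $J$ are bounded and have positive length. For measurable $f:\mathbb R\to[0,\infty)$ put
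$$D(f)=\Big\{x:\sum_{\lambda\in\Lambda}f(x+\lambda)=\infty\Big\}.$$
A *divergence set* is a set equal to some $D(f)$ up to a null set. A set is *trivial* if it or its complement is null. The set $\Lambda$ is of *type 1* if all its divergence sets are trivial, and of *type 2* otherwise. Positive dilations and finite modifications of $\Lambda$ preserve its type.

### Previous results

Buczolich and Mauldin [2] solved the Haight–Weizsäcker problem by showing that $\{\log n\}$ is of type 2. Buczolich, Kahane and Mauldin [4] introduced the two types and gave a sufficient condition for type 2 based on rational independence. They also proved [4, Theorem 4] that
$$\Lambda\text{ of type 1}\ \Longrightarrow\ \lambda_{n+1}-\lambda_n\to0.\tag{1}$$

Buczolich, Hanson, Maga and Vértesy showed in [5] that type 2 is always witnessed by the indicator of an open set. In [6] they proved the following.

* If the ratios of the numbers of points of $\Lambda$ in consecutive intervals of a fixed length have infinite upper limit, then $\Lambda$ is of type 2 (Theorem 2.1).
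* For strictly increasing sequences of positive integers $(m_k)$ and $(n_k)$, the set $\bigcup_k(2^{-m_k}\mathbb Z\cap[n_k,n_{k+1}))$ is of type 1 if and only if $\sup_k(m_{k+1}-m_k)<\infty$ (Theorem 2.3).
* If $\Lambda$ is linearly independent over $\mathbb Q$ and $\#(\Lambda\cap[0,n))/n$ is unbounded, then no type 1 set contains $\Lambda$ (Theorem 2.6).
* Some type 1 set contains infinitely many independent numbers (Theorem 3.4).

One other family has been classified. For $0<\alpha<1$, the set $\bigcup_k(\alpha^k\mathbb Z\cap[n_k,n_{k+1}))$ is of type 1 exactly when $1/\alpha$ is an integer ([3]; see also [1]).

Buczolich's survey [1, Problem 2] calls the characterization of type 2 sets "the main unsolved problem in this area". I know of no later progress on it.

### New results

For a finite set $F\subset\mathbb R$, let $N_F$ be the counting measure of the set $F-\Lambda$:
$$N_F(A)=\#\big((F-\Lambda)\cap A\big).$$
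A point with several representations is counted **once**, so $N_F$ records the additive relations in $\Lambda$. Let $\mathcal M(\Lambda)$ be the set of locally finite measures that are vague limits
$$\nu=\lim_{k\to\infty}c_kN_{F_k},\qquad c_k>0,\quad F_k\text{ finite},\quad \inf F_k\to\infty,$$
where $\inf\emptyset=\infty$. Let $\nu'$ denote the density of the absolutely continuous part of $\nu$.

**Theorem 1 (characterization).** *For every $\Lambda$ and every measurable $E\subset\mathbb R$, the following are equivalent.*

* (a) *$E$ is a divergence set.*
* (b) *$E=D(\mathbf 1_S)$ up to a null set, for some open set $S$.*
* (c) *$\mathbf 1_E\,dx\in\mathcal M(\Lambda)$.*
* (d) *$E=\{\nu'>0\}$ up to a null set, for some $\nu\in\mathcal M(\Lambda)$.*

*Consequently, $\Lambda$ is of type 1 if and only if every $\nu\in\mathcal M(\Lambda)$ either is singular or satisfies $dx\ll\nu$.*

This criterion quantifies over sequences $(F_k)$. The next theorem shows that some quantifier of this kind is unavoidable, even for subsets of the basic type 1 set
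$$\Delta=\bigcup_{n\ge1}\big(2^{-n}\mathbb Z\cap[n,n+1)\big).$$

**Theorem 2.** *The type 2 subsets of $\Delta$ form a complete analytic subset of the Cantor space $2^\Delta$. In particular, neither type is a Borel property.*

There are nevertheless useful criteria involving only inequalities between finite cardinalities. Let $\kappa(I,J)\in[0,\infty]$ be the infimum of the $K\geq 0$ such that $N_F(J)\le KN_F(I)$ for all finite $F$ with $\inf F$ sufficiently large. As in [4], a number $t>0$ is a *translator* of $\Lambda$ if $(\Lambda+t)\setminus\Lambda$ is finite.

**Theorem 3.**

* (a) *If $\Lambda$ is of type 1, then $\kappa(I,J)<\infty$ for all $I,J$.*
* (b) *If $\sup_{I\subset[0,1]}|I|\,\kappa(I,[0,1])<\infty$, then $\Lambda$ is of type 1.*
* (c) *If the translators of $\Lambda$ are dense in $(0,\infty)$, then $\Lambda$ is of type 1 if and only if $\kappa([0,1),[-1,0))<\infty$.*

Theorem 2.1 of [6] is the case of (a) in which $F$ is a single point. The remaining theorems are explicit applications.

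**Theorem 4.** *Let $a_k>0$ and $\inf_k(t_{k+1}-t_k)>0$, and suppose that $\Lambda=\bigcup_k(a_k\mathbb Z\cap[t_k,t_{k+1}))$ is infinite. Then $\Lambda$ is of type 1 if and only if all of the following hold:*

* (i) *$a_k\to0$;*
* (ii) *the ratios $a_{k+1}/a_k$ take finitely many values;*
* (iii) *some $\tau>0$ belongs to $a_k\mathbb Z$ for all large $k$.*

The choices $a_k=2^{-m_k}$ and $a_k=\alpha^k$ give the two known classifications. The lattices need not be nested. For example, $a_k=2^{-u_k}3^{-v_k}$ gives type 1 for every walk $(u_k,v_k)$ in $\mathbb N^2$ with bounded steps and $u_k+v_k\to\infty$. The choice $a_k=1/k$ gives type 2.

**Theorem 5.** *Suppose the gaps $\lambda_{n+1}-\lambda_n$ are eventually strictly decreasing. If $\Lambda$ is of type 1, then $c\log n\le\lambda_n\le C\log n$ for some $c,C>0$ and all large $n$.*

Thus $\{n^\alpha\}$ is of type 2 for every $\alpha\in(0,1)$, and so is $\{n/\log n\}$. No information about rational independence is needed. The theorem makes no assertion when $\lambda_n\asymp\log n$.

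**Theorem 6.** *If $\#(\Lambda\cap[0,n))=O(n)$, then $\Lambda$ is contained in a type 1 set. Hence, by [6, Theorem 2.6], a set $\Lambda$ that is linearly independent over $\mathbb Q$ lies in a type 1 set if and only if $\#(\Lambda\cap[0,n))=O(n)$.*

The idea of randomizing a witness function comes from [5]. The use of random translates is in the spirit of Stein's maximal principle, and the passage to finite sets is in the spirit of Calderón's transference principle. Reverse martingales were applied to dyadic sets in [5].

## 2. Proof of Theorem 1

Vague convergence means convergence of the integrals of all continuous, compactly supported functions. We use three standard facts about it. It is metrizable. Locally bounded sequences have convergent subsequences. If $\nu_k\to\nu$, then $\nu_k(I)\to\nu(I)$ whenever the endpoints of $I$ are not atoms of $\nu$.

A Poisson process with finite atomless intensity $m$ is a random finite set that misses each measurable set $A$ with probability $e^{-m(A)}$. Call a set *elementary* if it is a finite union of bounded open intervals.

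**Lemma 7.** *Let $C,D$ be measurable sets and let $h_k\ge0$ be measurable, with $h_k\to0$ a.e. on $C$ and $h_k\to\infty$ a.e. on $D$. Let $r_k\to\infty$. Suppose that $S_{k,\varepsilon}\subset[r_k,\infty)$, $0<\varepsilon<1$, are random elementary sets with*
$$\lim_{\varepsilon\to0}\mathbb P(x\in S_{k,\varepsilon}-\Lambda)=1-e^{-h_k(x)}\quad\text{for a.e. }x.\tag{2}$$
*Then there are elementary sets $S_j$ with $\inf S_j\to\infty$ such that $\mathbf 1_{S_j-\Lambda}$ tends to $0$ a.e. on $C$ and to $1$ a.e. on $D$.*

*Proof.* Fix $j$ and write $W=S_{k,\varepsilon}-\Lambda$. By Fubini's theorem and dominated convergence,
$$\lim_{k\to\infty}\lim_{\varepsilon\to0}\mathbb E\,\Big|\big((C\cap W)\cup(D\setminus W)\big)\cap[-j,j]\Big|=0.$$
Choose $k\ge j$, then $\varepsilon$, and then a realization $S_j$ of $S_{k,\varepsilon}$ for which this measure is less than $2^{-j}$. The Borel–Cantelli lemma gives the conclusion. ∎

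**Lemma 8.** *Let $F_k$ be finite sets with $\inf F_k\to\infty$. Let $c_k>0$ and $0<\delta_k\le1$, and put*
$$h_k(x)=c_kN_{F_k}\big((x-\delta_k,x+\delta_k)\big).$$
*If $h_k\to0$ a.e. on $C$ and $h_k\to\infty$ a.e. on $D$, then there is an open set $S$ such that $D(\mathbf 1_S)$ contains almost every point of $D$ and almost no point of $C$.*

*Proof.* Let $Z$ be a Poisson process on $(-\delta_k,\delta_k)$ with intensity $c_k\,dz/(2\varepsilon)$. Put $S_{k,\varepsilon}=F_k+Z+(-\varepsilon,\varepsilon)$. Then $x\in S_{k,\varepsilon}-\Lambda$ if and only if $Z$ meets the $\varepsilon$-neighbourhood of the locally finite set $x-(F_k-\Lambda)$.

For all but countably many $x$, that locally finite set contains neither $\delta_k$ nor $-\delta_k$. For such $x$ and small $\varepsilon$, its neighbourhood meets $(-\delta_k,\delta_k)$ in exactly $N_{F_k}((x-\delta_k,x+\delta_k))$ disjoint intervals of length $2\varepsilon$. Hence (2) holds.

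Take the sets $S_j$ from Lemma 7 and let $S=\bigcup_jS_j$. Each $S_j$ is bounded and $\inf S_j\to\infty$. Therefore $D(\mathbf 1_S)=\limsup_j(S_j-\Lambda)$, which proves the lemma. ∎

**Lemma 9.** *If $E$ is a divergence set, then there are elementary sets $S_j$ with $\inf S_j\to\infty$ and $\mathbf 1_{S_j-\Lambda}\to\mathbf 1_E$ a.e.*

*Proof.* We may assume that $E=D(f)$ with $f\le1$, because $D(\min(f,1))=D(f)$. Put
$$f_k=f\mathbf 1_{[k,b_k]},\qquad h_k(x)=\sum_{\lambda\in\Lambda} f_k(x+\lambda).$$
Here $b_k>k$ is chosen so large that $h_k\ge k$ on $E\cap[-k,k]$ outside a set of measure at most $2^{-k}$. Then $h_k\to\infty$ a.e. on $E$. Off $E$, the value $h_k(x)$ is bounded by a tail of a convergent series, so $h_k(x)\to0$.

Let $Z$ be a Poisson process on $[k,b_k]$ with intensity $f_k(z)\,dz/(2\varepsilon)$, and put $S_{k,\varepsilon}=Z+(-\varepsilon,\varepsilon)$. Then
$$\mathbb P(x\notin S_{k,\varepsilon}-\Lambda)=\exp\Big(-\frac1{2\varepsilon}\int_{x+\Lambda+(-\varepsilon,\varepsilon)}f_k\Big).$$
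Only finitely many $\lambda$ contribute, and their intervals are disjoint for small $\varepsilon$. So (2) holds whenever all the points $x+\lambda$ are Lebesgue points of $f_k$, which is true for a.e. $x$. Now apply Lemma 7. ∎

**Lemma 10.** *If $S$ is elementary, then there are finite sets $F_q\subset S$ and numbers $c_q>0$ such that $c_qN_{F_q}\to\mathbf 1_{S-\Lambda}\,dx$ vaguely as $q\to\infty$.*

*Proof.* For a positive integer $q$, let $\Lambda^q=\Lambda\cap(-\infty,q]$. Its image in the circle $\mathbb R/q^{-1}\mathbb Z$ generates a group isomorphic to $\mathbb Z^r\times H$ with $H$ finite. Taking a large cube times $H$, we obtain a nonempty finite subset $\Phi$ of this circle with
$$\sum_{\lambda\in\Lambda^q}\#\big((\Phi-\lambda)\,\triangle\,\Phi\big)\le\frac{\#\Phi}{q}.$$
Let $\Gamma\subset\mathbb R$ be the preimage of $\Phi$. Put $F_q=\Gamma\cap S$ and $c_q=1/(q\,\#\Phi)$.

Let $\varphi$ be continuous and supported in $(-R,R)$, where $R\in\mathbb N$, and let $q\ge R+\sup S$. Inside $[-R,R)$, the set $F_q-\Lambda$ coincides with
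$$\bigcup_{\lambda\in\Lambda^q}\big((\Gamma-\lambda)\cap(S-\lambda)\big).$$
It therefore differs there from $\Gamma\cap(S-\Lambda)$ only at points of $\bigcup_{\lambda\in\Lambda^q}((\Gamma-\lambda)\triangle\Gamma)$. At most $2R\,\#\Phi$ such points lie in $[-R,R)$. Thus
$$\Big|c_q\int\varphi\,dN_{F_q}-c_q\sum_{\gamma\in\Gamma}(\varphi\mathbf 1_{S-\Lambda})(\gamma)\Big|\le\frac{2R\|\varphi\|_\infty}{q}.$$
The second term on the left is an average of $\#\Phi$ Riemann sums of mesh $1/q$ for the fixed Riemann integrable function $\varphi\mathbf 1_{S-\Lambda}$. It therefore tends to $\int_{S-\Lambda}\varphi$. ∎

*Proof of Theorem 1.* The implications (b)⇒(a) and (c)⇒(d) are immediate.

(a)⇒(c). Take $S_j$ from Lemma 9, so that $\mathbf 1_{S_j-\Lambda}\,dx\to\mathbf 1_E\,dx$ vaguely. Fix a metric for vague convergence. By Lemma 10 there are finite $F_j\subset S_j$ and $c_j>0$ with $c_jN_{F_j}$ within distance $1/j$ of $\mathbf 1_{S_j-\Lambda}\,dx$. Then $\inf F_j\to\infty$ and $c_jN_{F_j}\to\mathbf 1_E\,dx$.

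(d)⇒(b). Let $\nu=\lim c_kN_{F_k}$. By Lebesgue's differentiation theorem, $\nu((x-\delta,x+\delta))/(2\delta)\to\nu'(x)$ a.e. as $\delta\to0$. For fixed $\delta$, we have $c_kN_{F_k}((x-\delta,x+\delta))\to\nu((x-\delta,x+\delta))$ for all but countably many $x$.

We can therefore choose $\delta_j\le1$, and then $k_j\ge j$, such that
$$g_j(x)=\frac{c_{k_j}}{2\delta_j}N_{F_{k_j}}\big((x-\delta_j,x+\delta_j)\big)$$
satisfies $|g_j-\nu'|<j^{-2}$ on $[-j,j]$ outside a set of measure at most $2^{-j}$. Then $jg_j\to0$ a.e. on $\{\nu'=0\}$, and $jg_j\to\infty$ a.e. on $\{\nu'>0\}$. Lemma 8 gives (b).

For the last assertion, note that $\nu'=0$ a.e. exactly when $\nu$ is singular, and that $\nu'>0$ a.e. exactly when $dx\ll\nu$. ∎

## 3. Counting inequalities

*Proof of Theorem 3.* (a) Suppose that $\kappa(I,J)=\infty$. Choose finite sets $F_k\subset[k,\infty)$ with $N_{F_k}(J)>k^2N_{F_k}(I)$. Let $\delta=\min(1,|I|/3)$, and let $C$ be the middle third of $I$.

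Partition $J$ into $L$ intervals of equal length less than $\delta$. One of them, say $D$, satisfies $N_{F_k}(D)\ge N_{F_k}(J)/L$ along a subsequence. Along this subsequence, the function
$$h_k(x)=\frac{k}{N_{F_k}(J)}\,N_{F_k}\big((x-\delta,x+\delta)\big)$$
is at most $1/k$ on $C$ and at least $k/L$ on $D$. By Lemma 8, $\Lambda$ is of type 2.

For (b) and (c), note that translates of divergence sets are divergence sets. Also, by Theorem 1(c), every divergence set $E$ satisfies
$$|E\cap J|\le\kappa(I,J)\,|E\cap I|\qquad\text{whenever }\kappa(I,J)<\infty.\tag{3}$$

(b) Suppose that $E$ is a nontrivial divergence set. The function $x\mapsto|E\cap[x,x+1]|$ is continuous, so after a translation we have $0<|E\cap[0,1]|<1$. By (3) and the hypothesis, $|E\cap I|/|I|$ is bounded away from $0$ over all $I\subset[0,1]$. This contradicts the Lebesgue density theorem.

(c) Necessity follows from (a). For sufficiency, let $E=D(f)$. If $t$ is a translator, then $x+t\in E$ implies $x\in E$. Since translators are dense, the continuous function $\mathbf 1_E*\varphi$ is nonincreasing for every continuous, compactly supported $\varphi\ge0$. Hence $\mathbf 1_E$ agrees a.e. with a nonincreasing function.

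If $E$ is nontrivial, then a translate of it equals $(-\infty,0)$ up to a null set. This contradicts (3) with $I=[0,1)$ and $J=[-1,0)$. ∎

We next turn Theorem 3(a) into an inequality for sumsets. Write $\Lambda_y(I)=(\Lambda-y)\cap I$.

**Lemma 11.** *Let $\Lambda$ be of type 1. For all $I,J$ there are $K,T$ such that every finite family of pairs $(x_i,y_i)\in\mathbb R\times[T,\infty)$ satisfies*
$$\#\bigcup_i\big(x_i+\Lambda_{y_i}(J)\big)\le K\,\#\bigcup_i\big(x_i+\Lambda_{y_i}(I)\big).$$

*Proof.* Choose $[a,a+2\delta]\subset I$ with $\delta>0$. Put $I'=[a+\delta,a+2\delta)$ and $J'=J+[0,\delta]$. Theorem 3(a), applied to $-I'$ and $-J'$, gives $K$ and $T$ such that
$$\#((\Lambda-F)\cap J')\le K\,\#((\Lambda-F)\cap I')\quad\text{for all finite }F\subset[T-\delta,\infty).\tag{4}$$
Write $x_i=j_i\delta+u_i$ with $j_i\in\mathbb Z$ and $0\le u_i<\delta$, and let $F_j=\{y_i-u_i:j_i=j\}$.

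The sets $j\delta+((\Lambda-F_j)\cap J')$ cover the union on the left of the lemma. The sets $j\delta+((\Lambda-F_j)\cap I')$ are pairwise disjoint and lie in the union on the right. Summing (4) over the sets $F_j$ finishes the proof. ∎

The next result says that a type 1 set must repeat some exact difference with positive frequency.

**Proposition 12.** *Let $\Lambda$ be of type 1, let $\eta>0$ and $y_k\to\infty$, and put $V_k=\Lambda_{y_k}([0,\eta))$. Then there is $t>0$ with*
$$\limsup_{k\to\infty}\frac{\#(V_k\cap(V_k-t))}{\#V_k}>0.$$

*Proof.* Suppose not. Then for any fixed $p\ne p'$, the sets $p+V_k$ and $p'+V_k$ share $o(\#V_k)$ points.

Let $A_k=V_k\cap[0,\eta/2)$ and $B_k=V_k\setminus A_k$. By (1) and Lemma 11 for a single pair, there are $c>0$ and $k_0$ such that
$$\min(\#A_k,\#B_k)\ge c\,\#V_k>0\qquad(k\ge k_0).$$
Call a pair $(P,Q)$ *admissible* if
$$P=\bigcup_i(x_i+A_{k_i}),\qquad Q=\bigcup_i(x_i+V_{k_i})$$
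for some nonempty finite family $(x_i,k_i)$ with all $k_i\ge k_0$. Note that $P\subset Q$. By Lemma 11, if $k_0$ is large enough, then the supremum $\rho$ of $\#Q/\#P$ over admissible pairs is finite.

Fix an admissible pair and let $k\ge k_0$. Consider the family consisting of all $(x_i+a,k_i)$ with $a\in A_k$, together with all $(p,k)$ with $p\in P$. It produces the admissible pair
$$P'=P+A_k,\qquad Q'=(Q+A_k)\cup(P+V_k).$$
Clearly $\#P'\le\#P\,\#A_k$. The set $Q'$ is the union of the sets $p+V_k$ for $p\in P$ and the sets $p+A_k$ for $p\in Q\setminus P$. The number of these sets is fixed, and any two share $o(\#V_k)$ points. Hence
$$\#Q'\ge\#Q\,\#A_k+\#P\,\#B_k-o(\#V_k).$$
Dividing by $\#P\,\#A_k$ and letting $k\to\infty$ gives $\rho\ge\#Q/\#P+c$. Taking the supremum over $(P,Q)$ gives $\rho\ge\rho+c$, a contradiction. ∎

## 4. Decreasing gaps and supersets

*Proof of Theorem 5.* Let $\Lambda$ be of type 1 and put $M_m=\#(\Lambda\cap[m,m+1))$. By (1), $M_m\to\infty$. Theorem 3(a) for one-point sets $F$ gives $M_{m+1}\le KM_m$ for large $m$. So $M_m$ grows at most exponentially, and $\lambda_n\ge c\log n$ for large $n$.

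For large $m$, let $\theta_m>1$ be the ratio of the first gap to the last gap of $\Lambda\cap[m,m+1)$. Fix $t>0$. Suppose that $i<j$ and that the points
$$\lambda_i,\quad\lambda_j,\quad\lambda_{i'}=\lambda_i+t,\quad\lambda_{j'}=\lambda_j+t$$
all lie in $\Lambda\cap[m,m+1)$. Then $\lambda_{j'}-\lambda_{i'}=\lambda_j-\lambda_i$ and $i'>i$. Because the gaps strictly decrease, this forces $j'-i'\ge j-i+1$.

Comparing with the first and last gaps, we get $(j-i)\theta_m\ge j-i+1$, that is, $j-i\ge1/(\theta_m-1)$. So the number of $\lambda$ with both $\lambda$ and $\lambda+t$ in $\Lambda\cap[m,m+1)$ is at most
$$1+(\theta_m-1)M_m.$$
If $\theta_m\to1$ along a subsequence, then this bound is $o(M_m)$ along that subsequence for every $t>0$, contrary to Proposition 12.

Hence $\theta_m\ge\theta>1$ for all large $m$. The gaps meeting $[m,m+1)$ are then $O(\theta^{-m})$. So $M_m$ grows at least exponentially, and $\lambda_n\le C\log n$ for large $n$. ∎

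*Proof of Theorem 6.* Choose an integer $L$ with $\#(\Lambda\cap(-\infty,n+1))\le Ln$ for all $n\ge1$. In $\mathbb T=\mathbb R/\mathbb Z$, let $E_n$ be the image of $\{0,\lambda_1,\dots,\lambda_{Ln}\}$, let $G_n$ be the subgroup of order $2^n$, and put $A_n=E_n+G_n$. Define
$$\Lambda'=\bigcup_{n\ge1}\{u\in[n,n+1):u\bmod1\in A_n\}.$$
This set contains all but finitely many points of $\Lambda$, so it suffices to show that it is of type 1. Every positive dyadic rational is a translator of $\Lambda'$, so we can use Theorem 3(c).

We claim that for finite sets $X_n\subset\mathbb T$, all but finitely many of them empty,
$$\#\bigcup_n(X_n+A_{n+1})\le2(L+1)\,\#W,\qquad\text{where }W=\bigcup_n(X_n+A_n).\tag{5}$$

Let $(Y_n)$ be any sequence of the same kind. Any two cosets $y+G_n$ with $y\in Y_n$ are nested or disjoint. List the distinct maximal ones as $y_i+G_{n_i}$, with $y_i\in Y_{n_i}$. Each coset $y+G_n$ lies in a maximal one with $n_i\ge n$. Hence, for every increasing sequence of sets $Z_n$,
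$$\bigcup_n(Y_n+G_n+Z_n)=\bigcup_i(y_i+G_{n_i}+Z_{n_i}),\qquad\sum_i2^{n_i}=\#\bigcup_n(Y_n+G_n).\tag{6}$$

Taking $Y_n=X_n+E_{n+1}$ and $Z_n=G_{n+1}$ in (6) gives
$$\#\bigcup_n(X_n+A_{n+1})\le2\,\#\bigcup_n(X_n+G_n+E_{n+1}).$$
Next take $Y_n=X_n$ and $Z_n=E_{n+1}$. Each set $y_i+G_{n_i}+E_{n_i+1}$ has at most $L2^{n_i}$ points outside $W$. Also $\sum_i2^{n_i}\le\#W$, because $0\in E_n$. Thus $\#\bigcup_n(X_n+G_n+E_{n+1})\le(L+1)\#W$, which proves (5).

Now let $F\subset[2,\infty)$ be finite, and let $X_n$ be the image of $-(F\cap[n+1,n+2))$ in $\mathbb T$. The map $x\mapsto-x\bmod1$ is injective on $[0,1)$ and on $[-1,0)$. Under this map:

* the image of $(F-\Lambda')\cap[0,1)$ contains $\bigcup_n(X_n+A_n)$;
* the image of $(F-\Lambda')\cap[-1,0)$ is contained in $\bigcup_n(X_n+A_{n+2})$.

Two applications of (5) give $\kappa([0,1),[-1,0))\le4(L+1)^2$ for $\Lambda'$. By Theorem 3(c), $\Lambda'$ is of type 1. ∎

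## 5. Blocks of lattices

### Necessity in Theorem 4

Let $\Lambda$ be of type 1 and put $\eta=\inf_k(t_{k+1}-t_k)$. By (1), every sufficiently late block contains two points, and its gap $a_k$ tends to $0$. This is (i).

Let $A=\Lambda_{t_k}([-\eta,0))$ and $B=\Lambda_{t_k}([0,\eta))$. These are arithmetic progressions with differences $a_{k-1}$ and $a_k$, and their cardinalities tend to infinity. By Lemma 11 there is an integer $K$ such that, for all large $k$ and all finite $X$,
$$\#(X+B)\le K\,\#(X+A),\qquad\#(X+A)\le K\,\#(X+B).$$

Take $X=\{0,a_{k-1},\dots,(L-1)a_{k-1}\}$. If $B$ meets $r$ cosets of $a_{k-1}\mathbb Z$, then the first inequality gives $rL\le K(L+\#A)$. Letting $L\to\infty$ yields $r\le K$. Since $\#B>K$ for large $k$, we get $ja_k\in a_{k-1}\mathbb Z$ for some $1\le j\le K$.

Symmetrically, $j'a_{k-1}\in a_k\mathbb Z$ for some $1\le j'\le K$. So for large $k$, the ratio $a_k/a_{k-1}$ is rational with numerator and denominator at most $K$. This proves (ii).

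For large $k$ we can now write $a_k=ap_k/r_k$, with $a>0$ fixed and $p_k,r_k$ coprime positive integers. Suppose that $p_k\to\infty$ along a subsequence. Proposition 12, applied to the points $t_k$ of this subsequence, gives a $t>0$ that lies in $a_k\mathbb Z$ for infinitely many of these $k$. Then $t/a$ is a positive rational whose numerator is divisible by all the corresponding $p_k$, which is impossible.

So $(p_k)$ is bounded, and (iii) holds with $\tau=a\cdot\operatorname{lcm}\{p_k\}$. ∎

### Sufficiency, and subsets of block sets

Assume (i)–(iii). After dilating and discarding finitely many blocks, the set has the form
$$\Lambda^0=\bigcup_k\big(q_k^{-1}\mathbb Z\cap[t_k,t_{k+1})\big),$$
where $q_k\to\infty$ are positive integers and $q_{k+1}/q_k$ takes finitely many values. Put $q(u)=q_k$ for $u\in[t_k,t_{k+1})$.

Let $b_0$ be the product of the numerators and denominators of these finitely many ratios. An interval of a given length meets a bounded number of blocks. So for each $R$ there is a power $b$ of $b_0$ such that
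$$q(u)\text{ divides }b\,q(v)\qquad\text{whenever }u,v\ge t_1\text{ and }|u-v|\le R.\tag{7}$$
All the integers $b\,q(v)$ belong to the set $\mathcal Q$ of positive integers whose prime factors divide $b_0q_1$.

The following fact is known; see Jessen [8] for one prime and Dubins and Pitman [7] for several. We include the short proof.

**Lemma 13.** *Let $A\subset\mathbb R$ be bounded and measurable. For a.e. $x$,*
$$q^{-1}\#\big(A\cap(x+q^{-1}\mathbb Z)\big)\to|A|\qquad(q\to\infty,\ q\in\mathcal Q).$$

*Proof.* On $\mathbb T$, put $R_q\varphi(x)=q^{-1}\sum_{j=0}^{q-1}\varphi(x+j/q)$. For a prime $p$, the sequence $(R_{p^e}\varphi)_{e\ge0}$ is a reverse martingale. By Doob's inequality, $M_p\varphi=\sup_eR_{p^e}|\varphi|$ is bounded on $L^2$.

We have $R_{qq'}=R_qR_{q'}$ for coprime $q,q'$. Hence $\sup_{q\in\mathcal Q}|R_q\varphi|\le M_{p_1}\cdots M_{p_d}\varphi$, where $p_1,\dots,p_d$ are the primes dividing $b_0q_1$. So this maximal function is bounded on $L^2$.

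The convergence $R_q\varphi\to\int\varphi$ holds for continuous $\varphi$. By the maximal inequality, it holds a.e. along $\mathcal Q$ for every $\varphi\in L^2$. Apply this to $\varphi=\sum_{n\in\mathbb Z}\mathbf 1_A(\cdot+n)$. ∎

For an infinite set $\Lambda\subset\Lambda^0$, define the measures
$$\sigma_y=\sum_{\lambda\in\Lambda}\frac{1}{q(\lambda)}\,\delta_{y-\lambda}.$$
If $\Lambda=\Lambda^0$, then $\sigma_y\to dx$ as $y\to\infty$, because the mesh tends to $0$. So for any $\Lambda\subset\Lambda^0$, every sequence $y_j\to\infty$ has a subsequence along which $\sigma_{y_j}\to g\,dx$ with $0\le g\le1$. Call such a function $g$ a *profile* of $\Lambda$.

**Proposition 14.** *Let $\Lambda\subset\Lambda^0$ be infinite.*

* (a) *If every profile is positive a.e., then $\Lambda$ is of type 1.*
* (b) *If $\{g>0\}$ is nontrivial for some profile $g$, then $\Lambda$ is of type 2.*

*Proof.* (a) Suppose that $\Lambda$ is of type 2. By Theorem 1, $D(\mathbf 1_S)$ is nontrivial for some open $S$. For each $x\notin D(\mathbf 1_S)$, the set $(x+\Lambda)\cap S$ is finite. Hence there are numbers $R_0,T$ and a set $C\subset(-R_0,R_0)$ of positive measure with
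$$(C+\Lambda)\cap S\cap[T,\infty)=\emptyset.$$

Let $\mathcal U$ be the countable family of elementary subsets of $(-R_0,R_0)$ with rational endpoints. Choose $x\in D(\mathbf 1_S)$ at which Lemma 13 holds for all the sets $U\setminus C$, $U\in\mathcal U$. There are $\mu_j\in\Lambda$ tending to infinity with $y_j=x+\mu_j\in S\cap[T,\infty)$. Then $(y_j-\Lambda)\cap C=\emptyset$. Passing to a subsequence, we may assume that $\sigma_{y_j}\to g\,dx$.

Take $b$ from (7) for $R=R_0+|x|$, and put $m_j=b\,q(\mu_j)$. Let $U\in\mathcal U$. If $\lambda\in\Lambda$ and $y_j-\lambda\in U$, then $|\lambda-\mu_j|\le R$. By (7),
$$y_j-\lambda\in(U\setminus C)\cap(x+m_j^{-1}\mathbb Z)\qquad\text{and}\qquad\frac1{q(\lambda)}\le\frac{b^2}{m_j}.$$
Lemma 13 now gives
$$\int_Ug=\lim_j\sigma_{y_j}(U)\le b^2|U\setminus C|.$$
The constant $b$ does not depend on $U$. Letting $|U\triangle C|\to0$ gives $\int_Cg=0$. So the profile $g$ is not positive a.e.

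(b) Let $\sigma_{y_j}\to g\,dx$, and put $\nu_j=N_{\{y_j\}}/q(y_j)$. By (7), we have $b^{-1}\sigma_{y_j}\le\nu_j\le b\,\sigma_{y_j}$ on $[-R,R]$, with $b$ depending only on $R$. So a subsequence of $(\nu_j)$ converges to some $\nu\in\mathcal M(\Lambda)$, and $\{\nu'>0\}=\{g>0\}$ up to a null set. By Theorem 1, $\Lambda$ is of type 2. ∎

The only profile of $\Lambda^0$ itself is $g=1$. So $\Lambda^0$ is of type 1, which completes the proof of Theorem 4.

## 6. Proof of Theorem 2

**Analyticity.** Enumerate the open intervals with rational endpoints as $I_1,I_2,\dots$. For $z\in2^{\mathbb N}$ put $S_z=\bigcup_{z_i=1}I_i$. The set of triples $(\Lambda,z,x)$ such that $x+\lambda\in S_z$ for infinitely many $\lambda\in\Lambda$ is Borel.

The measure of a section of a Borel set is a Borel function of the parameter. Hence the set of pairs $(\Lambda,z)$ whose section is nontrivial is Borel. By Theorem 1, its projection to $2^\Delta$ is the family of type 2 sets, which is therefore analytic.

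**The reduction.** A tree is a set of finite sequences of natural numbers that is closed under initial segments. The trees with an infinite branch form a complete analytic set [9, Theorem 27.1]. We construct a continuous map $\mathcal T\mapsto\Lambda_{\mathcal T}$ such that $\Lambda_{\mathcal T}$ is of type 2 exactly when $\mathcal T$ has an infinite branch.

Let $\ell(s)$ be the length of a finite sequence $s$. For all nonempty $s$, choose pairwise disjoint sets $B_s$ of positive integers with $\#B_s=\ell(s)$. Put
$$V_s=\{x\in[0,1):\lfloor2^ix\rfloor\text{ is odd for some }i\in B_s\}.$$
These sets are independent, and $|V_s|=1-2^{-\ell(s)}$. Let $U_s$ be the intersection of the sets $V_r$ over the nonempty initial segments $r$ of $s$, including $s$ itself.

Choose distinct powers of two $n_s$, each so large that $U_s$ is a union of half-open dyadic intervals of length $2^{-n_s}$. Define
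$$H_{\mathcal T}=\bigcup_{\emptyset\ne s\in\mathcal T}(n_s+U_s),\qquad\Lambda_{\mathcal T}=\Delta\setminus H_{\mathcal T}.$$
The set $\Lambda_{\mathcal T}$ is infinite. The map is continuous, since the membership of each point depends on at most one node.

We apply Proposition 14 with $\Lambda^0=\Delta$. The set $[1,\infty)\setminus H_{\mathcal T}$ is the disjoint union of the intervals $[\lambda,\lambda+1/q(\lambda))$, $\lambda\in\Lambda_{\mathcal T}$, and their lengths tend to $0$. So the profiles are exactly the weak-star limits in $L^\infty(\mathbb R)$ of the functions $1-\mathbf 1_{H_{\mathcal T}}(y_j-\cdot)$, with $y_j\to\infty$.

If the distances from $y_j$ to $\{n_s:\emptyset\neq s\in\mathcal T\}$ are unbounded, then the profile is $1$. Otherwise, along a subsequence, $y_j-n_{s_j}\to z$ for distinct nodes $s_j\in\mathcal T$, and $\mathbf 1_{U_{s_j}}$ has a weak-star limit $u$. Since the gaps between powers of two tend to infinity, the profile is then
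$$g(x)=1-u(z-x).\tag{8}$$

**Trees with an infinite branch.** Let $s_j$ be the node of length $j$ on the branch, and take $y_j=n_{s_j}$. The sets $U_{s_j}$ decrease to a set $U\subset[0,1)$ of measure $\prod_{j\ge1}(1-2^{-j})>0$. So $1-\mathbf 1_{-U}$ is a profile, and $\Lambda_{\mathcal T}$ is of type 2 by Proposition 14(b).

**Trees without an infinite branch.** Consider a profile of the form (8). Starting at the root, move whenever possible to a child that is extended by infinitely many $s_j$. This process must stop at some node $r$. Along a subsequence, the nodes $s_j$ then extend distinct children $r_j$ of $r$.

The sets $B_{r_j}$ are disjoint, so $\min B_{r_j}\to\infty$. For every dyadic interval $I\subset[0,1)$ and all large $j$, it follows that
$$|U_{s_j}\cap I|\le|V_{r_j}\cap I|=\big(1-2^{-\ell(r)-1}\big)|I|.$$
Hence $u\le1-2^{-\ell(r)-1}$ a.e., and so $g\ge2^{-\ell(r)-1}$ a.e. Every profile is therefore positive a.e., and $\Lambda_{\mathcal T}$ is of type 1 by Proposition 14(a). ∎

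**Remark.** The converse of Theorem 3(a) fails in general. For fixed $I,J,K,T$, the condition that $N_F(J)\le KN_F(I)$ for all finite $F\subset[T,\infty)$ is closed in $2^\Delta$. It suffices to consider intervals with rational endpoints and integers $K,T$. So finiteness of all the $\kappa(I,J)$ is a Borel condition, and by Theorem 2 some type 2 set satisfies it.
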